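\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{obs}[thm]{Observation}
\newtheorem{con}[thm]{Construction}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{thm}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\f}{\varphi}
\newcommand{\e}{\epsilon}
\newcommand{\D}{\mathsf{D}}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\Po}{\mathrm{P}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\RHom}{\operatorname{\mathbf{R}Hom}}
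\newcommand{\Lt}{\otimes^{\mathbf{L}}}
\newcommand{\pows}[2]{#1[\![#2]\!]}
\newcommand{\Rhat}{\widehat{R}}
\newcommand{\Shat}{\widehat{S}}
\newcommand{\bd}[1]{\boldsymbol{#1}}
\newcommand{\ac}{\textup{\textsc{(ac)}}}
\newcommand{\uac}{\textup{\textsc{(uac)}}}
\newcommand{\acs}{\textup{\textsc{(ac$^*$)}}}
\newcommand{\uacs}{\textup{\textsc{(uac$^*$)}}}
\newenvironment{condition}{\begin{quote}\small}{\end{quote}}

\begin{document}

\title[Vanishing of cohomology beyond Cohen--Macaulay rings]
{Vanishing of cohomology\\ beyond Cohen--Macaulay rings}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{AC ring, Auslander bound, bounded Betti numbers, c.i.~local
  homomorphism, trivial extension}

\subjclass[2020]{13D07, 13D02, 13H10}

\begin{abstract}
  For Cohen--Macaulay local rings, Christensen and Holm proved that
  Auslander's condition on vanishing of cohomology descends along
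  homomorphisms of finite flat dimension and ascends along certain
  complete intersection homomorphisms. We extend these theorems to all
  local rings, in a quantitative form, by testing vanishing against
  complexes; over Cohen--Macaulay rings this does not change the
  condition. We then show that the passage to complexes cannot be
  avoided. Over every finite field there is a two-dimensional complete
  local ring $R$ with a regular element $f$ such that $R/(f)$
  satisfies Auslander's original condition and $R$ does not.
\end{abstract}

\maketitle

\section*{Introduction}

\noindent
Suppose that the groups $\Ext^i_R(M,N)$ vanish for all large $i$. Can
the point where they begin to vanish be bounded in terms of $M$ alone?
A noetherian ring $R$ satisfies Auslander's condition if the answer is
yes:
\begin{condition}
  \ac\ Each finitely generated $R$-module $M$ has an \emph{Auslander
    bound}, that is, an integer $b$ such that $\Ext_R^i(M,N)=0$ for all
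  $i>b$ whenever $N$ is finitely generated and $\Ext_R^i(M,N)=0$ for
  $i\gg0$.
\end{condition}
The uniform condition \uac\ asks for one integer that serves all
modules $M$. Golod rings and complete intersections satisfy both
conditions, while Jorgensen and \c{S}ega \cite{JS} found artinian
Gorenstein rings that satisfy neither.

To work with these conditions, one needs to know how they behave under
change of rings. Huneke and Jorgensen \cite{HJ} treated reduction of a
Gorenstein ring modulo a regular element. Christensen and Holm
\cite{CH} proved that, among Cohen--Macaulay local rings, \ac\ and
\uac\ are unaffected by completion, by adjunction of variables, and by
reduction modulo regular sequences. More generally, the conditions
descend along local homomorphisms of finite flat dimension, and they
ascend along c.i.\ homomorphisms of algebras over a common residue
field. Kimura, Lyle, and Soto Levins \cite{KLS} obtained related
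results for the property that $\dim R$ is a uniform bound, again for
Cohen--Macaulay rings. This paper is about what happens when the
Cohen--Macaulay hypothesis is dropped.

\begin{center}
  $*\:*\:*$
\end{center}

All rings below are commutative and noetherian, and $(R,\m,k)$ denotes
a local ring. Soto Levins \cite{SL} introduced a variant $B_R(M)$ of
the least Auslander bound $b_R(M)$, in which $N$ ranges over bounded
complexes. It gives rise to conditions \acs\ and \uacs, and to a
uniform bound $B(R)$. In Section~\ref{sec:bounds} we show that
$b_R(M)=B_R(M)$ holds if $R$ is Cohen--Macaulay.

In Section~\ref{sec:homos} we prove the transfer theorems for \acs\
and \uacs\ over arbitrary local rings. In the uniform case the result
is an inequality
\[
  B(R)-\depth R \le B(S)-\depth S
\]
for every local homomorphism $R\to S$ of finite flat dimension, with
equality for c.i.\ homomorphisms that do not extend the residue field.
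This contains \cite[thms.~2.3, 4.1(a), and 4.3(a)]{CH}, as far as
Auslander's conditions are concerned, and it requires no coefficient
field. If the c.i.\ homomorphism is module-finite, then also the
original conditions \ac\ and \uac\ ascend, for all local rings.

Descent is different. Our main result, Theorem~\ref{thm:main},
exhibits a complete local ring $R$ of dimension $2$ and a regular
element $f$ such that \emph{$R/(f)$ satisfies \ac\ while $R$ does
  not.} Thus \cite[cor.~2.4 and thm.~4.1]{CH} become false if the
Cohen--Macaulay hypothesis is simply deleted, and they do so in the
lowest possible dimension. The ring $R/(f)$ also gives a negative
answer to Soto Levins's question \cite[question~4.7]{SL} whether
$b_R(M)$ and $B_R(M)$ are always simultaneously finite.
Section~\ref{sec:triv} supplies a family of rings that satisfy \ac,
and in Section~\ref{sec:example} one of them is deformed to a ring that
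does not. What remains open is recorded in Remark~\ref{rmk:open}.

\section{Auslander bounds for complexes}
\label{sec:bounds}

For a complex $X$ we write $\sup X$ and $\inf X$ for the supremum and
infimum of the set $\{i\mid \HH^i(X)\ne0\}$, and we set
$\HH_i=\HH^{-i}$. Length is denoted by $\ell$. Let $\D(R)$ be the class
of $R$-complexes whose total homology is finitely generated and
non-zero. For $M\in\D(R)$ set $\depth_RM=\inf\RHom_R(k,M)$; this number
equals $\inf M$ if $\HH(M)$ has finite length. For $M,N\in\D(R)$ the
complex $\RHom_R(M,N)$ has non-zero homology, so the quantities
\begin{align*}
  p_R(M,N)&=\sup\RHom_R(M,N)-\sup N \quad\text{and}\\
  \delta_R(M,N)&=p_R(M,N)+\depth_RM-\depth R
\end{align*}
belong to $\mathbb{Z}\cup\{\infty\}$.

Following \cite[def.~3.1]{SL}, let $B_R(M)$ be the supremum of the
finite values of $p_R(M,N)$ for $N\in\D(R)$. Let $b_R(M)$ be the
corresponding supremum over non-zero finitely generated modules $N$.
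Let $B(R)$ and $b(R)$ be the suprema of $B_R(M)$ and $b_R(M)$ over
non-zero finitely generated modules $M$. Then \ac\ says that
$b_R(M)<\infty$ holds for every such module, and \uac\ says that
$b(R)<\infty$ holds. Replacing $b$ by $B$ defines the conditions \acs\
and \uacs. Finally, let $\delta_R(M)$ be the supremum of the finite
values of $\delta_R(M,N)$ for $N\in\D(R)$.

\begin{obs}
  \label{obs:koszul}
  Let $K(x)$ be the Koszul complex on an element $x\in\m$. If $X$ has
  finitely generated homology in each degree, then Nakayama's lemma
  gives $\sup(K(x)\otimes_RX)=\sup X$. Moreover, one has
  $\depth_R(K(x)\otimes_RM)=\depth_RM-1$ and
  $\Hom_R(K(x),R)\cong\Sigma^{-1}K(x)$. It follows that $\delta_R(M,N)$
  does not change when either argument is shifted or tensored with a
  Koszul complex on elements of $\m$.
\end{obs}

In the first argument, complexes can always be traded for modules.

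\begin{lem}
  \label{lem:first}
  For every $M\in\D(R)$ there is a finitely generated module $M_0\ne0$
  with
  \[
    \max\{0,\,\delta_R(M,N)+\depth R\}=\max\{0,\,p_R(M_0,N)\}
    \quad\text{for all } N\in\D(R).
  \]
  Consequently, $R$ satisfies \acs\ if and only if $\delta_R(M)<\infty$
  holds for every $M\in\D(R)$, and one has
  $B(R)-\depth R=\sup\{\delta_R(M)\mid M\in\D(R)\}$.
\end{lem}

\begin{proof}
  By Observation~\ref{obs:koszul} we may assume that $\HH(M)$ has finite
  length and that $\inf M=0=\sup N$. Then
  $\delta_R(M,N)+\depth R=p_R(M,N)$. Let $F$ be a minimal free
  resolution of $M$. The quotient complex $F^{\le0}$ resolves a module
  $M_0$ that contains $\HH^0(M)$. The complex $\Hom_R(F^{\ge1},N)$ has
  cohomology only in negative degrees, so $\Ext^i_R(M_0,N)$ and
  $\Ext^i_R(M,N)$ are isomorphic for $i\ge1$. This proves the displayed
  equality.

  It follows that
  $\delta_R(M)+\depth R\le\max\{0,B_R(M_0)\}\le B(R)$. On the other
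  hand, for a module $M$ one has $B_R(M)\le\delta_R(M)+\depth R$. These
  inequalities give the remaining assertions.
\end{proof}

Over a Cohen--Macaulay ring the trade is possible in the second
argument as well. For modules with $p_R(M,R)<\infty$, compare
\cite[lem.~3.5]{SL}.

\begin{prp}
  \label{prp:cm}
  If $R$ is Cohen--Macaulay, then $b_R(M)=B_R(M)$ holds for every
  finitely generated module $M\ne0$. In particular, \ac\ is then
  equivalent to \acs, and \uac\ is equivalent to \uacs.
\end{prp}

\begin{proof}
  Only $B_R(M)\le b_R(M)$ needs proof. Let $\bar R$ be the quotient of
  $R$ by a maximal regular sequence, and let $J$ be the injective hull
  of $k$ over $\bar R$. Over $R$, the module $J$ has finite length and
  finite injective dimension. Hence $c=p_R(M,J)$ is finite and at most
  $b_R(M)$.

  Let $N\in\D(R)$ satisfy $\sup N=0$ and $p_R(M,N)<\infty$. By
  Observation~\ref{obs:koszul} we may replace $N$ by $\bar R\Lt_RN$, and
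  then by a minimal injective resolution $I$ of this complex over
  $\bar R$. Each $I^i$ is a finite sum of copies of $J$, and $I^i=0$ for
  $i\ll0$. The subcomplex $I^{\ge0}$ resolves a non-zero module $N_0$ of
  finite length, and the quotient satisfies
  $\sup\RHom_R(M,I^{<0})\le c-1$. Therefore one has
  $\Ext^i_R(M,N_0)\cong\Ext^i_R(M,I)$ for $i>c$. So $p_R(M,N)$ is at
  most $c$ or equal to $p_R(M,N_0)$, and in either case it is at most
  $b_R(M)$.
\end{proof}

\section{Local homomorphisms}
\label{sec:homos}

The number $\delta$ is normalized to be insensitive to change of rings.
The first lemma adapts the argument of \cite[lem.~2.2]{CH}. For other
uses of Koszul complexes in transfer problems of this kind, see
\cite{AINS} and \cite{CSW}.

\begin{lem}
  \label{lem:base}
  Let $R\to S$ be a local homomorphism of finite flat dimension, and
  let $M,N\in\D(R)$. If $\delta_R(M,N)$ is finite, then it equals
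  $\delta_S(S\Lt_RM,S\Lt_RN)$. In particular, one has
  $\delta_R(M)\le\delta_S(S\Lt_RM)$.
\end{lem}

\begin{proof}
  Adjointness and tensor evaluation \cite[lem.~4.4]{AF} give
  \[
    \RHom_S(S\Lt_RM,S\Lt_RN)\simeq S\Lt_R\RHom_R(M,N).
  \]
  The functor $S\Lt_R-$ maps $\D(R)$ to $\D(S)$ and preserves $\sup$, by
  Nakayama's lemma. Hence it preserves $p$. It remains to see that
  $\depth_S(S\Lt_RM)-\depth_RM$ does not depend on $M$, as the case
  $M=R$ then identifies it as $\depth S-\depth R$.

  We may assume that $\HH(M)$ has finite length and that $\inf M=0$. Let
  $L$ be the Koszul complex on $m$ generators of the maximal ideal of
  $S$, and let $r$ be the largest integer with $\Tor^R_r(L,k)\ne0$. On
  modules of finite length, $\Tor^R_i(L,-)$ vanishes for $i>r$. Hence
  $\Tor^R_r(L,-)$ is left exact on such modules and vanishes only on
  $0$. It follows that $\inf(L\Lt_RM)=-r$, and thus
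  $\depth_S(S\Lt_RM)=m-r$.
\end{proof}

\begin{lem}
  \label{lem:reg}
  Let $S$ be the quotient of a local ring $Q$ by a regular sequence, and
  let $M,N\in\D(S)$. If $\delta_S(M,N)$ is finite, then it equals
  $\delta_Q(M,N)$.
\end{lem}

\begin{proof}
  We may assume that the sequence has length $1$. The change of rings
  triangle $\Sigma M\to S\Lt_QM\to M\to$ induces a triangle
  \[
    \RHom_S(M,N)\longrightarrow\RHom_Q(M,N)\longrightarrow
    \Sigma^{-1}\RHom_S(M,N)\longrightarrow,
  \]
  from which one reads $p_Q(M,N)=p_S(M,N)+1$. To finish, note that
  $\depth_QM=\depth_SM$ and $\depth Q=\depth S+1$.
\end{proof}

Let $\f\colon R\to S$ be a local homomorphism that is bijective on
residue fields. A choice of generators of the maximal ideal of $S$
extends $\f$ to a surjection $\pows{\Rhat}{y_1,\dots,y_m}\to\Shat$. The
map $\f$ is \emph{c.i.} if the kernel of this surjection is generated
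by a regular sequence. This property does not depend on the choice, see
\cite[(3.3)]{Alci}, and it implies that $\f$ has finite flat dimension.

\begin{thm}
  \label{thm:transfer}
  Let $\f\colon R\to S$ be a local homomorphism of finite flat
  dimension.
  \begin{enumerate}
  \item[\textup{(a)}] If $S$ satisfies \acs, then so does $R$. Moreover,
    there is an inequality
    \[
      B(R)-\depth R\le B(S)-\depth S .
    \]
  \item[\textup{(b)}] Assume that $\f$ is c.i.\ and bijective on residue
    fields. Then $R$ satisfies \acs\ if and only if $S$ does, and
    equality holds in \textup{(a)}.
  \item[\textup{(c)}] Assume that $\f$ is as in \textup{(b)} and
    module-finite. If $R$ satisfies \ac, then so does $S$. Moreover, one
    has $b(S)-\depth S\le b(R)-\depth R$.
  \end{enumerate}
\end{thm}

\begin{proof}
  (a): Combine Lemmas~\ref{lem:first} and \ref{lem:base}.

  (b): Write $\Shat$ as a quotient of $Q=\pows{\Rhat}{y_1,\dots,y_m}$ by
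  a regular sequence, and let $K$ be the Koszul complex on generators of
  $\m$. For $M\in\D(S)$ set $M'=\Rhat\Lt_Q(\Shat\otimes_SM)$.
  Lemma~\ref{lem:base} for $S\to\Shat$, Lemma~\ref{lem:reg}, and
  Lemma~\ref{lem:base} for $Q\to\Rhat$ yield, in that order,
  \[
    \delta_S(M)\le\delta_{\Shat}(\Shat\otimes_SM)
    \le\delta_Q(\Shat\otimes_SM)\le\delta_{\Rhat}(M').
  \]
  A complex $X\in\D(\Rhat)$ with homology of finite length belongs to
  $\D(R)$, and $\Rhat\otimes_RX\to X$ is a quasi-isomorphism. Thus
  $\RHom_R$ and $\RHom_{\Rhat}$ agree on such complexes. For
  $N\in\D(\Rhat)$, Observation~\ref{obs:koszul} now gives
  $\delta_{\Rhat}(M',N)=\delta_R(K\otimes_RM',K\otimes_RN)$. Hence one
  has $\delta_S(M)\le\delta_R(K\otimes_RM')$, and the claims follow from
  Lemma~\ref{lem:first} and part (a).

  (c): Now $S$ is a quotient of $Q=R[\bd y]_{(\m,\bd y)}$ for some
  variables $\bd y=y_1,\dots,y_m$. The kernel is generated by a regular
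  sequence, since this holds after completion. Let $M$ and $N$ be
  non-zero finitely generated $S$-modules with $p_S(M,N)<\infty$, and
  set $M'=R\Lt_QM$. Over $Q$ there are isomorphisms
  \[
    K(\bd y)\otimes_QM\simeq M'\simeq K(\bd y)\otimes_Q(Q\otimes_RM').
  \]
  The first one and Lemma~\ref{lem:reg} give
  $\delta_S(M,N)=\delta_Q(M',N)$. The second one gives
  $p_Q(M',N)=p_R(M',N)+m$, that is, $\delta_Q(M',N)=\delta_R(M',N)$. Let
  $M_0$ be the $R$-module that Lemma~\ref{lem:first} attaches to $M'$.
  Since $N$ is a finitely generated $R$-module, we get
  \[
    p_S(M,N)-\depth S\le\delta_S(M,N)\le\max\{0,b_R(M_0)\}-\depth R .
  \]
  As $M_0$ does not depend on $N$, both claims follow.
\end{proof}

\begin{cor}
  \label{cor:standard}
  Let $\bd x$ be an $R$-regular sequence. If one of the rings
  \[
    R,\quad \Rhat,\quad \pows{R}{X},\quad R[X]_{(\m,X)},\quad R/(\bd x)
  \]
  satisfies \acs, then all of them do. The same is true for \uacs. \qed
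\end{cor}

By Proposition~\ref{prp:cm}, for Cohen--Macaulay rings one may erase
the asterisks and replace $B$ by $b$ in these statements.

\section{Trivial extensions}
\label{sec:triv}

We now construct rings over which eventual vanishing of Ext between
non-zero \emph{modules} forces the first one to have bounded Betti
numbers. When the residue field is finite, a pigeonhole argument that
is familiar from artinian rings shows that this suffices for \ac.

\begin{lem}
  \label{lem:finite}
  If $k$ is finite, then every finitely generated $R$-module $M$ with
  bounded Betti numbers has an Auslander bound.
\end{lem}

\begin{proof}
  We may assume that all syzygies $M_n$ of $M$ are non-zero. Let $K$ be
  the Koszul complex on $e$ generators of $\m$. The homology of
  $K\otimes_RM_n$ lies in homological degrees $0,\dots,e$, and
  \[
    \ell\HH_i(K\otimes_RM_n)\le
    \sum_{j=0}^i\beta_{n+j}(M)\,\ell\HH_{i-j}(K)
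  \]
  is bounded independently of $n$.

  Up to isomorphism in the derived category, there are only finitely
  many complexes with homology in these degrees and of a given total
  length. Indeed, such a complex $X\not\simeq0$ receives a morphism from
  some $\Sigma^ik$, with $0\le i\le e$, that is injective in homology.
  The cone $X'$ has shorter homology, and $X$ is determined by $X'$ and
  an element of the finite set $\Ext_R^{i+1}(X',k)$; so induction
  applies.

  Hence there are $a<b$ with $K\otimes_RM_a\simeq K\otimes_RM_b$, and
  then $p_R(M_a,N)=p_R(M_b,N)$ holds for every finitely generated module
  $N\ne0$. If $p=p_R(M,N)$ were finite and larger than $b$, this would
  read $p-a=p-b$. Thus $b$ is an Auslander bound.
\end{proof}

Vanishing of cohomology over trivial extensions by the residue field
was studied by Nasseh and Yoshino \cite{NY}. Here we extend by an
arbitrary module plus a large free module. The proof compares poles of
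Poincar\'e series, an idea taken from \c{S}ega \cite{Se}. We write
$\Po^R_X(t)=\sum_i\beta^R_i(X)t^i$, where
$\beta_i^R(X)=\rank_k\Tor_i^R(X,k)$. For a finitely generated module
this series has positive radius of convergence; see
\cite[sec.~4.1]{Aifr}.

\begin{prp}
  \label{prp:dich}
  Let $(Q,k)$ be a local ring and $W$ a finitely generated $Q$-module.
  For all $n\gg0$, the ring $S=Q\ltimes(Q^n\oplus W)$ has the following
  property. If $M$ and $N$ are finitely generated $S$-modules with
  $\Ext^i_S(M,N)=0$ for $i\gg0$, then one has
  \[
    \Tor^S_i(M,W)=0\ \text{ for all } i\ge1\qquad\text{or}\qquad
    \Ext_S^i(W,N)=0\ \text{ for all } i\ge1.
  \]
\end{prp}

\begin{proof}
  Fix $\rho>0$ smaller than the radii of convergence of $\Po^Q_k$ and
  $\Po^Q_W$, and let $n>\Po^Q_W(\rho)+1/\rho$. Set $I=Q^n\oplus W$. On
  the circle $|t|=\rho$ one has $|1-t\Po^Q_W(t)|<|nt|$. By Rouch\'e's
  theorem, the function $1-t\Po_I^Q(t)=1-t\Po^Q_W(t)-nt$ has exactly one
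  zero $t_0$ in the disc $|t|<\rho$, and it is simple.

  Let $X$ be an $S$-complex whose total homology has finite length and
  lies in non-negative homological degrees. Let $G$ be its minimal free
  resolution and set $\bar G=G/IG$. Apply $\Tor^Q(-,k)$ to the exact
  sequence of $Q$-complexes
  \[
    0\longrightarrow\bar G\otimes_QI\longrightarrow G
    \longrightarrow\bar G\longrightarrow0 .
  \]
  The outer terms have Poincar\'e series $\Po^S_X\Po^Q_I$ and $\Po^S_X$.
  Hence the $i$th coefficient of $(1-t\Po^Q_I)\Po^S_X$ has absolute
  value at most $\beta_i^Q(X)+\beta^Q_{i-1}(X)$. The series $\Po^Q_X$ is
  bounded, coefficient by coefficient, by a polynomial multiple of
  $\Po^Q_k$. We conclude:
  \begin{equation}
    \label{eq:pole}
    \text{in the disc $|t|<\rho$, the only possible singularity of
      $\Po^S_X$ is a simple pole at $t_0$.}
  \end{equation}

  Let $L$ be either $M$ or the Matlis dual $N^\vee$, and suppose that
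  $\Tor^S_i(L,W)\ne0$ for some $i\ge1$. Let $K$ be the Koszul complex on
  $e$ generators of the maximal ideal of $S$, and set $X=K\otimes_SL$;
  its homology has finite length. We claim that $\Po^S_X$ has a pole at
  $t_0$. The exact sequence $0\to I\to S\to Q\to0$ yields
  \begin{equation}
    \label{eq:growth}
    \Tor^S_{j+1}(L,Q)\cong\Tor_j^S(L,Q)^n\oplus\Tor_j^S(L,W)
    \quad\text{for } j\ge1,
  \end{equation}
  so $\Tor^S_j(L,Q)$ is non-zero for all $j>i$. These modules are all
  finitely generated or all artinian, and hence $\Tor^S_j(X,Q)$ is
  non-zero for infinitely many $j$. For $j>e$, the isomorphism
  \eqref{eq:growth} also holds with $X$ in place of $L$. Thus there is a
  $c>0$ with $\ell\Tor^S_j(X,Q)\ge cn^j$ for $j\gg0$. On the other hand,
  $X\Lt_SQ\simeq L\Lt_S(K\otimes_SQ)$ gives
  \[
    \ell\Tor^S_j(X,Q)\le
    \sum_{h=0}^e\beta^S_{j-h}(L)\,\ell\HH_h(K\otimes_SQ).
  \]
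  So $\Po^S_X=(1+t)^e\Po^S_L$ has radius of convergence at most
  $1/n<\rho$, and the claim follows from \eqref{eq:pole}.

  Recall that $\Tor^S_i(-,N^\vee)\cong\Ext^i_S(-,N)^\vee$ holds on
  finitely generated modules. If both alternatives in the statement
  fail, then the claim applies to $X=K\otimes_SM$ and to
  $X'=K\otimes_SN^\vee$. By the assumption on $M$ and $N$, the total
  homology of $X\Lt_SX'$ has finite length. Its Poincar\'e series
  $\Po^S_X\Po^S_{X'}$ has a double pole at $t_0$, contrary to
  \eqref{eq:pole}.
\end{proof}

For the rest of the paper, $k$ is a finite field and
$E=k[\e]/(\e^2)$.

\begin{thm}
  \label{thm:ac}
  Let $Q$ be a local ring with surjective homomorphisms onto $E$ and
  onto $C=\pows{E}{y}$; no compatibility between them is assumed. For
  all $n\gg0$, the ring $S=Q\ltimes(Q^n\oplus E\oplus C)$ satisfies \ac.
\end{thm}

\begin{proof}
  Choose $n$ as in Proposition~\ref{prp:dich} for $W=E\oplus C$. In view
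  of Lemma~\ref{lem:finite}, it is enough to show that $M$ has bounded
  Betti numbers whenever $M$ and $N$ are non-zero finitely generated
  $S$-modules with $p_S(M,N)<\infty$. If $\Tor^S_i(M,E)=0$ holds for
  $i\ge1$, then $0\to k\to E\to k\to0$ gives
  $\beta_{i+1}(M)=\beta_i(M)$ for $i\ge1$. It remains to rule out the
  other alternative, namely
  \[
    \Ext^i_S(E,N)=0=\Ext_S^i(C,N)\quad\text{for all } i\ge1 .
  \]

  Assume that it holds, and set $\mu^i=\ell\Ext^i_S(k,N)$. For any
  module $L$ of length $2$ with $\Ext^2_S(L,N)=0$, the sequence
  $0\to k\to L\to k\to0$ yields
  \[
    \ell\Hom_S(L,N)-\ell\Ext^1_S(L,N)=2\mu^0-2\mu^1+\mu^2 .
  \]
  For $L=E$ the left-hand side is $\ell\Hom_S(E,N)$. The formula also
  applies to $L=C/yC$. In this case $\Hom_S(L,N)$ and $\Ext^1_S(L,N)$
  are the kernel and cokernel of $y$ on the finitely generated
  $\pows{k}{y}$-module $\Hom_S(C,N)$. Consequently,
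  \[
    \ell\Hom_S(E,N)=-\rank_{\pows{k}{y}}\Hom_S(C,N)\le0 .
  \]
  Thus $\Ext^i_S(E,N)$ vanishes for all $i\ge0$, which contradicts
  $N\ne0$.
\end{proof}

\section{An example}
\label{sec:example}

The length count in the proof above has no counterpart in positive
depth. We exploit this by gluing Cohen--Macaulay rings of dimensions
$1$ and $2$ along $E$, together with resolutions of modules of finite
length.

In this section complexes are indexed homologically, and a complex is
\emph{acyclic} if its homology is concentrated in degree $0$. Matrices
act on columns, the symbol $\otimes$ between matrices is the Kronecker
product, and $1$ denotes an identity matrix of any size. A complex
\[
  \cdots\longrightarrow E^{2r}\xrightarrow{\ \e\xi_3\ }E^{2r}
  \xrightarrow{\ \e\xi_2\ }E^{2r}\xrightarrow{\ \e\xi_1\ }E^{r}
  \longrightarrow0
\]
is called \emph{standard of size $r$} if the $\xi_i$ are matrices over
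$k$, with $\xi_1$ surjective and $\xi_i$ invertible for $i\ge2$. Its
homology vanishes in degrees $\ge2$. By choosing bases one degree at a
time, one sees that any two standard complexes of the same size are
isomorphic via invertible matrices over $k$.

\begin{con}
  \label{con:A}
  Consider the artinian local ring
  \[
    A=E[v_{11},v_{12},v_{21},v_{22}]/(v_{11},v_{12},v_{21},v_{22})^2,
  \]
  and view $E$ as a quotient of $A$ by sending the new variables to $0$.
  Let $v$ be the $2\times2$ matrix $(v_{ij})$ and set
  $\alpha_i=\e1+(-1)^iv$ for $i\in\mathbb{Z}$. As
  $\alpha_i\alpha_{i+1}=0$, there is a doubly infinite complex $T$ with
  $T_i=A^2$ and differentials $\alpha_i\colon T_i\to T_{i-1}$. Call an
  $A$-module $L$ \emph{$T$-exact} if $T\otimes_AL$ is exact. If two
  terms of a short exact sequence are $T$-exact, then so is the third.
  The module $E$ is $T$-exact. Hence so are $A$ and the injective module
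  $\Hom_k(A,k)$, as they have finite filtrations with factors $E$.

  Let $U$ be the $A$-module with $k$-basis $u_1,u_2,u'_1,u'_2$ and
  \[
    \e U=0,\qquad v_{ij}u_i=u'_j,\qquad
    v_{ij}u_l=0\ \text{ for } l\ne i,\qquad v_{ij}u'_l=0 .
  \]
  On $U^2$, the matrix $v$ takes the column with $u_l$ in place $j$ (and
  $0$ in the other place) to the column with $u'_j$ in place $l$. Hence
  $U$ is $T$-exact. Set
  \[
    \tau=v_{11}+v_{22},\qquad
    \theta=\begin{pmatrix}0&u_1\\u_2&0\end{pmatrix},\qquad
    \sigma=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
  \]
  Multiplying out, one finds
  \begin{equation}
    \label{eq:theta}
    v\theta=\tau\theta\qquad\text{and}\qquad\theta v=0;
  \end{equation}
  in particular, $\theta\alpha_i=0$ holds for all $i$. Let
  $\lambda\colon U\to k$ be the $A$-linear map with
  $\lambda(u_1)=\lambda(u_2)=1$. It takes $\theta$ to $\sigma$.
\end{con}

The one-dimensional piece produces homology in arbitrarily high
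degrees. As in the examples of Gasharov and Peeva \cite{GP} and of
Jorgensen and \c{S}ega \cite{JS}, the differentials involve the powers
of a parameter. Here the parameter is a nilpotent matrix.

\begin{lem}
  \label{lem:one}
  Set $R_1=\pows{(A\ltimes U)}{z}$. There are surjective $k$-algebra
  homomorphisms $\varepsilon_1,\varepsilon'\colon R_1\to E$ and, for
  each $j\ge1$, a complex $G^j$ of free $R_1$-modules with the following
  properties.
  \begin{enumerate}
  \item[\textup{(a)}] The complex $G^j$ and its base change to the
    quotient ring $\pows{E}{z}$ are acyclic with $\HH_0$ of finite
    length.
  \item[\textup{(b)}] The base change of $G^j$ along $\varepsilon_1$ is
    standard of size $2(j+1)$.
  \item[\textup{(c)}] The base change of $G^j$ along $\varepsilon'$ has
    $\HH_j\ne0$, and $\HH_i=0$ for $i>j+1$.
  \end{enumerate}
\end{lem}

\begin{proof}
  Let both homomorphisms extend $A\to E$ and kill $z$. For $u\in U$ set
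  $\varepsilon_1(u)=0$ and $\varepsilon'(u)=\lambda(u)\e$.

  Let $J$ be a nilpotent Jordan block of size $j+1$, and set
  $\Gamma_i=(J^{\mathsf T})^jJ^i$. Then $\Gamma_j$ is a non-zero
  idempotent, and $\Gamma_i=0$ for $i>j$. For $i\ge1$ define matrices
  over $A\ltimes U$ by
  \[
    \gamma_i=\e1+(-1)^i\nu+\theta\otimes\Gamma_i,
    \qquad\text{where}\qquad
    \nu=v\otimes(1-J)+\tau1\otimes J .
  \]
  From \eqref{eq:theta} one gets
  $\gamma_i\gamma_{i+1}=(-1)^i\tau\theta\otimes(\Gamma_{i+1}-\Gamma_iJ)=0$.
  Let $G$ be the complex of free $A\ltimes U$-modules, in degrees
  $\ge0$, with these differentials. Filter $UG$ and $G/UG$ by the images
  of the powers of $J$. The factors are $T_{\ge0}\otimes_AU$ and
  $T_{\ge0}$, respectively, so $G$ is acyclic.

  Let $G^j$ be the tensor product of $G\otimes_{A\ltimes U}R_1$ with the
  Koszul complex on $z$. Parts (a) and (b) are now clear, because
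  $\varepsilon_1(\gamma_i)=\e1$. For (c), note that
  $\varepsilon'(\gamma_i)=\e(1+\sigma\otimes\Gamma_i)$. The matrix
  $1+\sigma\otimes\Gamma_i$ is the identity for $i>j$, and it is
  singular for $i=j$, as $-1$ is an eigenvalue of $\sigma$. So the base
  change $G'$ of $G$ along $\varepsilon'$ has $\HH_j\ne0$, and $\HH_i=0$
  for $i>j$. The base change of $G^j$ is $G'\oplus\Sigma G'$.
\end{proof}

The two-dimensional piece must carry a module of finite length whose
Tor with $E$ vanishes from degree $2$ on, one step earlier than the
depth formula would predict.

\begin{con}
  \label{con:V}
  Set $\Lambda=\pows{k}{x,y}$ and $A'=\pows{A}{x,y}$, and write
  $L'=L\otimes_k\Lambda$ for an $A$-module $L$. Call an $A'$-module
  \emph{good} if it is free of finite rank over $\Lambda$ and its
  reduction modulo $(x,y)$ is $T$-exact. The modules $A'$ and
  $\pows{E}{x,y}$ are good.

  Let $I$ be the injective hull of the $A$-module $U$. Both $I$ and
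  $I/U$ are $T$-exact. Since $\theta\alpha_2=0$ and $\Hom_A(T,I)$ is
  exact, there is a $2\times2$ matrix $\eta$ with entries in $I$ such
  that $\eta\alpha_1=\theta$. Set
  \[
    V=(U'\oplus I'\oplus I')\big/
    \{(-xa-yb,\,a,\,b)\mid a,b\in U'\}.
  \]
  This module is an extension of $(I/U)'\oplus(I/U)'$ by $U'$, so it is
  good. Let $\theta_0$ be the image of $\theta$ from the first summand,
  and let $\theta_1$ and $\theta_2$ be the images of $\eta$ from the
  second and third summands. These matrices have entries in $V$ and
  satisfy
  \begin{equation}
    \label{eq:thetas}
    \theta_0\alpha_1=\theta_0\alpha_2=0,\qquad
    \theta_1\alpha_1=x\theta_0,\qquad\theta_2\alpha_1=y\theta_0 .
  \end{equation}
  Apply $\lambda$ to the first coordinate and set $x=y=0$. This defines
  an $A'$-linear map $\lambda\colon V\to k$ with
  $\lambda(\theta_0)=\sigma$ and $\lambda(\theta_1)=\lambda(\theta_2)=0$.

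  Set $R_2=A'\ltimes V$. Let $\varepsilon_2\colon R_2\to E$ be the ring
  homomorphism that extends $A\to E$, kills $x$ and $y$, and maps
  $w\in V$ to $\lambda(w)\e$. We also view $\pows{E}{x,y}$ as a quotient
  of $R_2$, by killing $V$ and the $v_{ij}$.
\end{con}

\begin{lem}
  \label{lem:two}
  There is a complex $F$ of free $R_2$-modules with the following
  properties.
  \begin{enumerate}
  \item[\textup{(a)}] The complex $F$ and its base change to
    $\pows{E}{x,y}$ are acyclic with $\HH_0$ of finite length.
  \item[\textup{(b)}] The base change of $F$ along $\varepsilon_2$ is
    standard of size $8$.
  \end{enumerate}
\end{lem}

\begin{proof}
  \emph{Step 1: a complex over $A'$.} Consider the matrices
  \begin{gather*}
    g=\begin{pmatrix}x^3\\x^2y^3\\y^4\end{pmatrix},\qquad
    h=\begin{pmatrix}y^3&-x&0\\0&y&-x^2\end{pmatrix},\qquad
    \pi=\begin{pmatrix}x&0\\y^3&0\\0&1\end{pmatrix},\\
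    t=\begin{pmatrix}x^2\\y^4\end{pmatrix},\qquad
    s=\begin{pmatrix}y^4&-x^2\end{pmatrix},\qquad
    c=\begin{pmatrix}0\\1\end{pmatrix}.
  \end{gather*}
  They satisfy
  \begin{equation}
    \label{eq:chain}
    hg=0,\qquad st=0,\qquad\pi t=g,\qquad h\pi=cs .
  \end{equation}
  Thus $(1,\pi,c)$ is a morphism between the following complexes in
  degrees $2,1,0$:
  \[
    (\Lambda\xrightarrow{\,t\,}\Lambda^2\xrightarrow{\,s\,}\Lambda)
    \longrightarrow
    (\Lambda\xrightarrow{\,g\,}\Lambda^3\xrightarrow{\,h\,}\Lambda^2).
  \]
  Its $\Lambda$-dual is a morphism from a Hilbert--Burch resolution to a
  Koszul resolution, and it lifts the surjection
  $\Lambda/(x^3,x^2y^3,y^4)\to\Lambda/(x^2,y^4)$. The functor
  $\Ext^2_\Lambda(-,\Lambda)$ is exact on modules of finite length, and
  the other $\Ext^i_\Lambda(-,\Lambda)$ vanish on them. So both
  complexes are acyclic with $\HH_0$ of finite length, and the morphism
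  is injective on $\HH_0$.

  For a matrix $m$ over $\Lambda$, let $m^*$ be the result of
  interchanging $x$ and $y$, and set $\bd m=\diag(m,m^*)$. The bold
  matrices satisfy \eqref{eq:chain} and define a morphism
  $\phi=(1,\bd\pi,\bd c)\colon\Psi\to\Phi$ with the same properties as
  above. Let $D$ be the total complex of
  \[
    \cdots\longrightarrow\Psi\otimes_kT_3
    \xrightarrow{1\otimes\alpha_3}\Psi\otimes_kT_2
    \xrightarrow{1\otimes\alpha_2}\Psi\otimes_kT_1
    \xrightarrow{\phi\otimes\alpha_1}\Phi\otimes_kT_0 ;
  \]
  it is a complex of free $A'$-modules.

  We claim that $D\otimes_{A'}L$ is acyclic with $\HH_0$ of finite
  length for every good module $L$. Set
  $L_1=\HH_0(\Psi)\otimes_\Lambda L$; it is a submodule of the finite
  length module $L_0=\HH_0(\Phi)\otimes_\Lambda L$. The complex
  $D\otimes_{A'}L$ is quasi-isomorphic to
  \[
    \cdots\longrightarrow L_1^2\xrightarrow{\,\alpha_3\,}L_1^2
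    \xrightarrow{\,\alpha_2\,}L_1^2\xrightarrow{\,\alpha_1\,}L_0^2
    \longrightarrow0 .
  \]
  The module $L_1$ has a finite filtration with factors $L/(x,y)L$, so
  it is $T$-exact. The claim follows.

  \emph{Step 2: a perturbation.} Consider the matrices
  \begin{gather*}
    g_0=\begin{pmatrix}1\\0\\0\end{pmatrix},\qquad
    g_1=\begin{pmatrix}-y\\0\\x\end{pmatrix},\qquad
    g_2=\begin{pmatrix}x\\y^3\\0\end{pmatrix},\qquad
    q=\begin{pmatrix}0&0\\0&1\\1&0\end{pmatrix},\\
    h_0=\begin{pmatrix}-1&0&0\\0&0&0\end{pmatrix},\qquad
    h_1=\begin{pmatrix}0&0&1\\1&0&0\end{pmatrix},\qquad
    h_2=\begin{pmatrix}0&0&0\\0&0&-1\end{pmatrix}.
  \end{gather*}
  Direct multiplication gives
  \begin{gather*}
    hg_0=\begin{pmatrix}y^3\\0\end{pmatrix}=-h_0g^*,\quad
    hg_1=-\begin{pmatrix}y^4\\x^3\end{pmatrix}=-h_1g,\quad
    hg_2=\begin{pmatrix}0\\y^4\end{pmatrix}=-h_2g,\\
    xg_1+yg_2=\begin{pmatrix}0\\y^4\\x^2\end{pmatrix}=qt,\qquad
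    (xh_1+yh_2)\pi=\begin{pmatrix}0&x\\x^2&-y\end{pmatrix}=-hq .
  \end{gather*}
  Set $\bd q=\diag(q,q)$ and define
  \[
    G_0=\begin{pmatrix}0&g_0\\g_0&0\end{pmatrix},\qquad
    G_1=\diag(g_1,g_2^*),\qquad G_2=\diag(g_2,g_1^*).
  \]
  Define $H_0,H_1,H_2$ from $h_0,h_1,h_2$ by the same formulas. The
  identities above and their images under $*$ say that
  \begin{equation}
    \label{eq:deform}
    \begin{gathered}
      H_i\bd g+\bd hG_i=0\quad\text{for } i=0,1,2,\\
      xG_1+yG_2=\bd q\bd t,\qquad (xH_1+yH_2)\bd\pi+\bd h\bd q=0 .
    \end{gathered}
  \end{equation}
  Now define matrices over $R_2$:
  \[
    \tilde g=\bd g\otimes1+\sum_{i=0}^2G_i\otimes\theta_i,\quad
    \tilde h=\bd h\otimes1+\sum_{i=0}^2H_i\otimes\theta_i,\quad
    \tilde\pi=\bd\pi\otimes\alpha_1+\bd q\otimes\theta_0 .
  \]
  From $V^2=0$ and \eqref{eq:thetas}, \eqref{eq:chain}, and
  \eqref{eq:deform} one gets
  \begin{equation}
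    \label{eq:tilde}
    \tilde h\tilde g=0,\quad\
    \tilde h\tilde\pi=\bd c\bd s\otimes\alpha_1,\quad\
    \tilde g(1\otimes\alpha_1)=\tilde\pi(\bd t\otimes1),\quad\
    \tilde\pi(1\otimes\alpha_2)=0 .
  \end{equation}
  Set $F_0=R_2^8$, $F_1=R_2^{12}\oplus R_2^4$, and
  $F_i=R_2^4\oplus R_2^8\oplus R_2^4$ for $i\ge2$. Define maps
  $d_i\colon F_i\to F_{i-1}$ by
  \begin{gather*}
    d_1=\begin{pmatrix}\tilde h&\bd c\otimes\alpha_1\end{pmatrix},\qquad
    d_2=\begin{pmatrix}\tilde g&\tilde\pi&0\\
      0&-\bd s\otimes1&1\otimes\alpha_2\end{pmatrix},\\
    d_i=\begin{pmatrix}1\otimes\alpha_{i-2}&0&0\\
      (-1)^i\bd t\otimes1&1\otimes\alpha_{i-1}&0\\
      0&(-1)^{i-1}\bd s\otimes1&1\otimes\alpha_i\end{pmatrix}
    \quad\text{for } i\ge3 .
  \end{gather*}
  Modulo $V$ these are the differentials of $D$, and for $i\ge3$ they do
  not involve $V$. The equalities $d_1d_2=0$ and $d_2d_3=0$ follow from
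  \eqref{eq:tilde} and $\bd s\bd t=0$. Thus $F$ is a complex, and there
  is an exact sequence
  \[
    0\longrightarrow D\otimes_{A'}V\longrightarrow F\longrightarrow D
    \longrightarrow0 .
  \]
  As $V$, $A'$, and $\pows{E}{x,y}$ are good, part (a) follows from
  Step~1.

  \emph{Step 3: reduction to $E$.} One has
  $\varepsilon_2(d_i)=\e\xi_i$, where $\xi_i=1$ for $i\ge3$ and
  \[
    \xi_1=\begin{pmatrix}H_0\otimes\sigma&\bd c\otimes1\end{pmatrix},
    \qquad
    \xi_2=\begin{pmatrix}G_0\otimes\sigma&
      \bd\pi(0,0)\otimes1+\bd q\otimes\sigma&0\\0&0&1\end{pmatrix}.
  \]
  The columns of $h_0$ and $c$ span $k^2$, so $\xi_1$ is surjective.
  After a permutation of the columns, $\xi_2$ is the direct sum of an
  identity matrix and two copies of
  \[
    \begin{pmatrix}\sigma&0&0\\0&0&\sigma\\0&\sigma&1\end{pmatrix},
  \]
  so it is invertible. This proves (b).
\end{proof}

It remains to put the pieces together.

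\begin{thm}
  \label{thm:main}
  For every finite field $k$ there is a complete local $k$-algebra $R$
  with residue field $k$, of dimension $2$ and depth $1$, and a regular
  element $f$ in its maximal ideal, such that $R/(f)$ satisfies \ac\ and
  $R$ does not.

  More precisely, there are an $R$-module $M$ of length $2$ and
  $R$-modules $N_j$ of finite length, for $j\ge1$, with
  \[
    \Ext^j_R(M,N_j)\ne0\qquad\text{and}\qquad
    \Ext^i_R(M,N_j)=0\ \text{ for all } i>j+1 .
  \]
\end{thm}

\begin{proof}
  Let $R_0$ be the fiber product of $\varepsilon_1\colon R_1\to E$ and
  $\varepsilon_2\colon R_2\to E$. It is a complete noetherian local
  $k$-algebra of dimension $2$ with residue field $k$, and it maps onto
  $R_1$ and $R_2$. Hence it also maps onto $W_1=\pows{E}{z}$ and
  $W_2=\pows{E}{x,y}$. Set
  \[
    R=R_0\ltimes(R_0^n\oplus W_1\oplus W_2)\qquad\text{and}\qquad
    f=(z,x)\in R_0 .
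  \]
  The element $f$ is regular on $R_0\subseteq R_1\times R_2$, on $W_1$,
  and on $W_2$, so it is regular on $R$. As an $R_0$-module, $R$ has the
  direct summand $W_1$ of depth $1$; thus $\depth R=1$. With
  $Q=R_0/(f)$ one has
  \[
    R/(f)\cong Q\ltimes(Q^n\oplus E\oplus\pows{E}{y}).
  \]
  By Theorem~\ref{thm:ac} we can fix $n$ such that this ring satisfies
  \ac.

  Let $j\ge1$. By Lemmas~\ref{lem:one} and \ref{lem:two}, the complexes
  $(G^j)^{\oplus4}$ and $F^{\oplus(j+1)}$ reduce, along $\varepsilon_1$
  and $\varepsilon_2$, to standard complexes of size $8(j+1)$. After a
  change of bases by matrices over $k$, the two reductions are equal.
  The pairs of differentials then define a complex $X$ of free
  $R_0$-modules with
  \[
    X\otimes_{R_0}R_1\cong(G^j)^{\oplus4}\qquad\text{and}\qquad
    X\otimes_{R_0}R_2\cong F^{\oplus(j+1)} .
  \]
  Tensor $X$ with the exact sequence
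  $0\to R_0\to R_1\oplus R_2\to E\to0$. The middle term is acyclic with
  $\HH_0$ of finite length. The right-hand term is standard, so its
  homology has finite length and vanishes in degrees $\ge2$. It follows
  that $X$ is acyclic with $\HH_0$ of finite length. By the two lemmas,
  the same is true of $X\otimes_{R_0}W_1$ and $X\otimes_{R_0}W_2$.
  Therefore $X\otimes_{R_0}R$ is a free resolution of an $R$-module
  $Y_j$ of finite length.

  Let $M$ be $E$, viewed as an $R$-module through
  $R\to R_0\to R_1\xrightarrow{\varepsilon'}E$; it does not depend on
  $j$. Let $N_j$ be the Matlis dual $Y_j^\vee$. There are isomorphisms
  \[
    \Ext^i_R(M,N_j)\cong\Tor_i^R(Y_j,M)^\vee\cong
    \bigl(\HH_i(G^j\otimes_{R_1}M)^{\oplus4}\bigr)^\vee .
  \]
  By Lemma~\ref{lem:one}(c), this module is non-zero for $i=j$ and zero
  for $i>j+1$. Hence $M$ has no Auslander bound.
\end{proof}

\begin{cor}
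  \label{cor:differ}
  The condition \ac\ does not descend along surjective c.i.\
  homomorphisms of local rings, and it does not imply \acs. In
  particular, there is a one-dimensional complete local ring $S$ with a
  finitely generated module $L$ such that $b_S(L)<\infty$ and
  $B_S(L)=\infty$.
\end{cor}

\begin{proof}
  The ring $S=R/(f)$ from Theorem~\ref{thm:main} satisfies \ac. If it
  satisfied \acs, then so would $R$, by Corollary~\ref{cor:standard},
  and then $R$ would satisfy \ac.
\end{proof}

\begin{rmk}
  \label{rmk:open}
  The dimension in Theorem~\ref{thm:main} cannot be lowered, since a
  one-dimensional local ring with a regular element is Cohen--Macaulay.
  Finiteness of $k$ is used only in Lemma~\ref{lem:finite}; we do not
  know an example in characteristic $0$.

  For \acs\ and \uacs, Corollary~\ref{cor:standard} settles all the
  standard operations. For the original conditions over rings that are
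  not Cohen--Macaulay, two questions are not answered here: whether
  \uac\ passes from $R/(f)$ to $R$, and whether \ac\ and \uac\ pass from
  $R$ to $\Rhat$, $\pows{R}{X}$, and $R[X]_{(\m,X)}$.
\end{rmk}

\end{document}
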